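# Real Kirwan polytopes via the minimum principle

Claude

*Autonomous unpublished manuscript*

*Keywords: moment map, involution, Ressayre pairs, plurisubharmonic functions.*

## Introduction

Let $X,Y$ be real symmetric $n\times n$ matrices, with eigenvalues listed in decreasing order. Weyl's inequalities
$$
\mathrm e_{i+j-1}(X+Y)\le \mathrm e_i(X)+\mathrm e_j(Y)
$$
come from an incidence problem. Three subspaces spanned by eigenvectors of $X$, $Y$ and $X+Y$, whose codimensions add up to $n-1$, share a line. Three subspaces of these codimensions in general position share exactly one. A Ressayre pair is an abstract incidence problem with exactly one solution, and the theorem discussed here says that such problems account for all the inequalities of a real Kirwan polytope.

Kirwan proved that the image of a moment map $\Phi$ meets a Weyl chamber in a convex set [K2]. In the presence of an involution, O'Shea and Sjamaar identified the part of this set that comes from the real locus [OS]. Ressayre introduced his pairs in the projective setting [Re]. Paradan carried them over to Kähler manifolds [P1] and then to their real loci [P2, P3]. Our subject is the main theorem of his monograph, [P3, Théorème 2.6.1].

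Its proof in [P3] rests on the Kirwan–Ness stratification, hence on the convergence of the gradient flow of $|\Phi|^2$ and on the structure theorem for the strata. It also uses the global and local convexity theorems. It then establishes a real principal cross-section theorem and a generic stabilizer theorem, and treats three families of pairs in turn.

The purpose of this note is to prove the same theorem, in the same generality, with none of these tools. The argument turns on one global fact:

> *If $\xi$ lies in the Kirwan polytope, every Borel-invariant open neighbourhood of $\Phi^{-1}(\xi)$ is connected and dense.*

We prove it directly and apply it twice, to the map $q$ that occurs in the definition of a pair. Applied to the exterior of the image of $q$, it shows that the inequalities hold. Applied to the set over which $q$ is invertible, it produces Ressayre pairs. The convexity of the real polytope and the Kähler case of the O'Shea–Sjamaar theorem are obtained along the way. We take for granted only textbook material: reductive groups and their flag manifolds, Bochner's linearization at a fixed point, and the first properties of convex sets and plurisubharmonic functions.

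Several ingredients have earlier sources. The global fact is a form of the classical density and connectedness of the semistable set [K1]. We derive it from the minimum principle of Kiselman and Loeb [Ki, Lo], which we reprove, applied to the Kempf–Ness function [KN, Mu]. Kähler potentials were used to study convexity by Heinzner and Huckleberry [HH], and the minimum principle was related to moment maps by Heinzner [He]. The role of the Borel subgroup is as in [GS, PR]. Lemma 3.1 is a quantitative form of the Hersch–Zwahlen estimate [HZ]; see also [BS]. The Hessian argument of Lemma 4.1 is close to those of Kirwan [K1] and Vergne–Walter [VW]. Building pairs from nearest points, and correcting them by a sum of roots, are ideas of Paradan [P1, P3]. The affine subspaces of Section 5 appear in [HS].

Section 1 states the theorem. Section 2 proves the global fact, and Section 3 deduces the inequalities. Section 4 constructs real Ressayre pairs. Section 5 computes the stabilizers needed for regularity, and Section 6 concludes.

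## 1. Real Kirwan polytopes in the Kähler setting

### 1.1. Kähler $(U,\sigma)$-Hamiltonian manifolds

Let $U$ be a compact connected Lie group with an involution $\sigma$, extended antiholomorphically to $U_{\mathbb C}$. Let $K\subset G$ be the identity components of the fixed groups of $\sigma$ in $U\subset U_{\mathbb C}$. Then $\mathfrak g=\mathfrak k\oplus\mathfrak p$ with $\mathfrak p\subset i\mathfrak u$. We fix a scalar product on $i\mathfrak u$, invariant under $U$ and $\sigma$, and use it to identify subspaces with their duals.

Let $(M,\Omega,J)$ be a connected Kähler manifold with a holomorphic action of $U_{\mathbb C}$. Assume that $U$ preserves $\Omega$ and has a proper equivariant moment map $\Phi_{\mathfrak u}$. Write $X\cdot m=\frac{d}{dt}\big|_0e^{tX}m$, and define $\Phi:M\to i\mathfrak u$ by $(\Phi,X)=\langle\Phi_{\mathfrak u},iX\rangle$. With the signs of [P3], the moment map equation reads
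$$
\operatorname{grad}(\Phi,X)(m)=-X\cdot m,\qquad X\in i\mathfrak u. \tag{1}
$$

Let $\tau$ be an antiholomorphic, antisymplectic involution of $M$ with $\tau(gm)=\sigma(g)\tau(m)$ and $\Phi\circ\tau=\sigma\circ\Phi$. We assume $M^\tau\ne\emptyset$ and fix a connected component $Z$ of $M^\tau$. It is a closed, $G$-stable, real-analytic submanifold, with $\Phi(Z)\subset\mathfrak p$ and $T_zM=T_zZ\oplus JT_zZ$.

Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ and positive restricted roots $\Sigma^+$, with closed chamber $\mathfrak a_+$. Put $\mathfrak N=\sum_{\alpha\in\Sigma^+}\mathfrak g_\alpha$. Choose a $\sigma$-stable maximal torus $T\subset U$ with $\mathfrak h:=i\mathfrak t\supset\mathfrak a$, and a closed Weyl chamber $\mathfrak h_+\supset\mathfrak a_+$. Let $B$ be the corresponding Borel subgroup and $\mathfrak n$ the sum of the positive root spaces. Set
$$
\Delta(M)=\Phi(M)\cap\mathfrak h_+,\qquad \Delta(M^\tau)=\Phi(M^\tau)\cap\mathfrak a_+,\qquad \Delta(Z)=\Phi(Z)\cap\mathfrak a_+ .
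$$
These sets are closed, and $\Phi(M)=U\Delta(M)$, $\Phi(Z)=K\Delta(Z)$. Recall the classical inequality
$$
|k\eta-a|\ge|\eta-a|,\qquad \eta,a\in\mathfrak h_+,\ k\in U. \tag{2}
$$

When $\zeta\in\mathfrak h$ acts on a vector space $E$, we write $E^{\zeta>0}$ and $E^{\zeta\le0}$ for the corresponding sums of eigenspaces. Let $P(\zeta)$ be the parabolic subgroup of those $g\in U_{\mathbb C}$ for which $e^{t\zeta}ge^{-t\zeta}$ converges as $t\to+\infty$. Its Lie algebra is $\mathfrak u_{\mathbb C}^{\zeta\le0}$, and $B\subset P(-\xi)$ for $\xi\in\mathfrak h_+$. The group $\mathbb P=P(-a)$ is the same for all $a$ interior to $\mathfrak a_+$.

**Example 1.1.** The orbit $U\zeta\simeq U_{\mathbb C}/P(\zeta)$ is a Kähler manifold, and its inclusion in $i\mathfrak u$ satisfies (1). We denote the action of $U_{\mathbb C}$ on it by $\star$. Thus $M\times U\zeta$ satisfies (1) with $\Phi'(m,\lambda)=\Phi(m)+\lambda$.

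### 1.2. Real Ressayre pairs

Let $\zeta\in\mathfrak a$. The function $(\Phi,\zeta)$ is locally constant on $M^\zeta=\{m:\zeta\cdot m=0\}$. Let $C$ be a union of components of $M^\zeta$ on which it takes a single value $c=(\Phi(C),\zeta)$, and put
$$
C^-=\{m\in M:\ \lim_{t\to+\infty}e^{t\zeta}m\in C\}.
$$
This set is $P(\zeta)$-stable, because the centralizer of $\zeta$ is connected. By (1), $(\Phi,\zeta)\ge c$ on $C^-$. It is a complex submanifold, with $T_xC^-=(T_xM)^{\zeta\le0}$ for $x\in C$. Its components are the sets $C_j^-$, where the $C_j$ are the components of $C$ (see the Appendix).

The Levi factor of $\mathbb P$ centralizes $\mathfrak a$, and its unipotent radical has Lie algebra $\mathfrak N\otimes\mathbb C$. Hence
$$
(\operatorname{Lie}\mathbb P)^{\zeta>0}=\mathfrak n^{\zeta>0}=\mathfrak N^{\zeta>0}\otimes\mathbb C .
$$
If $N_\zeta=\exp\mathfrak n^{\zeta>0}$, multiplication identifies $N_\zeta\times(\mathbb P\cap P(\zeta))$ with $\mathbb P$. We consider the $\mathbb P$-equivariant holomorphic map
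$$
q:\ \mathbb P\times_{\mathbb P\cap P(\zeta)}C^-\simeq N_\zeta\times C^-\longrightarrow M,\qquad (n,y)\mapsto ny .
$$
For $x\in C$, its differential at $(e,x)$ is the direct sum of the identity of $T_xC^-$ and
$$
\rho_x:\mathfrak n^{\zeta>0}\to(T_xM)^{\zeta>0},\qquad X\mapsto X\cdot x .
$$
If $x\in C\cap Z$, then $\rho_x$ is the complexification of its restriction $\rho_x^{\mathbb R}:\mathfrak N^{\zeta>0}\to(T_xZ)^{\zeta>0}$.

Put $\mathfrak p_x=\{X\in\mathfrak p:X\cdot x=0\}$, $\mathfrak a_x=\mathfrak a\cap\mathfrak p_x$, and $\dim_{\mathfrak p}\mathcal X=\min_{x\in\mathcal X}\dim\mathfrak p_x$. A vector $\zeta\in\mathfrak a$ is *rational* if $2\pi i\zeta$ lies in the $\mathbb Q$-span of $\ker(\exp:\mathfrak t\to T)$.

**Definition 1.2** ([P3]). Let $\zeta\in\mathfrak a\setminus\{0\}$, and let $C$ be a connected component of $M^\zeta$ that meets $Z$.

1. $(\zeta,C)$ is an *infinitesimal real Ressayre pair* if $\rho_x^{\mathbb R}$ is bijective for some $x\in C\cap Z$.
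2. $(\zeta,C)$ is a *real Ressayre pair* if $q$ restricts to a diffeomorphism $\mathbb P\times_{\mathbb P\cap P(\zeta)}\mathcal U\to\mathcal V$. Here $\mathcal U\subset C^-$ and $\mathcal V\subset M$ are required to be dense, open and $\tau$-stable, $\mathcal V$ to be $\mathbb P$-stable, and $\mathcal U$ to be $\mathbb P\cap P(\zeta)$-stable and to meet $C$.

A pair of either kind is *regular* if $\zeta$ is rational and $\dim_{\mathfrak p}(C\cap Z)-\dim_{\mathfrak p}Z\in\{0,1\}$.

### 1.3. Description of the real Kirwan polytope

**Theorem 1.3** (Paradan). *For $\xi\in\mathfrak a_+$, the following are equivalent.*

1. *$\xi\in\Delta(M^\tau)$.*
2. *$\xi\in\Delta(Z)$.*
3. *$(\xi,\zeta)\ge(\Phi(C),\zeta)$ for every regular infinitesimal real Ressayre pair $(\zeta,C)$.*
4. *$(\xi,\zeta)\ge(\Phi(C),\zeta)$ for every regular real Ressayre pair $(\zeta,C)$.*

*They are also equivalent to $\xi\in\Delta(M)$, and the word "regular" may be deleted.*

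**Remark 1.4.** Connectedness of $M$ and properness of $\Phi$ are not repeated in the statement in [P3], but its proof uses both, and neither can be dropped. Counterexamples are two fixed points with different moment values, and $\mathbb C^*$ with the Fubini–Study form.

## 2. Borel-invariant neighbourhoods of a fibre

This section is devoted to the following result, in which the involution plays no part.

**Theorem 2.1.** *Let $\xi\in\Delta(M)$. Every $B$-stable open set $W\subset M$ containing $\Phi^{-1}(\xi)$ is connected and dense.*

We abbreviate plurisubharmonic to *psh*, and allow the constant $-\infty$. We use three standard facts [Hö, §§1.6, 2.6].

- An upper semicontinuous function is psh if and only if, at each point and in each complex line, it satisfies the mean value inequality on small circles.
- A decreasing limit of psh functions is psh.
- A psh function on a ball that equals $-\infty$ on a nonempty open set is identically $-\infty$.

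Embed $U$ in some $\mathrm{SU}(r)$, and put $\mathcal E(g)=\operatorname{Tr}(g^*g)$ for $g\in U_{\mathbb C}\subset \mathrm{SL}_r(\mathbb C)$. This function is positive, proper, psh and left $U$-invariant. For nonzero $X\in i\mathfrak u$, the function $t\mapsto\mathcal E(e^{tX}g)$ has positive second derivative, and its logarithmic derivative is bounded by $\kappa|X|$ for a fixed constant $\kappa$. Since $X$ is traceless, $\mathcal E(e^X)$ grows exponentially with $|X|$.

### 2.1. The minimum principle

**Lemma 2.2** (Kiselman, Loeb). *Let $D\subset\mathbb C^d$ be open. Let $\phi$ be a smooth psh function on $D\times U_{\mathbb C}$ with $\phi(z,kg)=\phi(z,g)$ for $k\in U$. Then $u(z)=\inf_g\phi(z,g)$ is psh.*

*Proof.* For $X\in i\mathfrak u$, the subharmonic function $w\mapsto\phi(z,e^{wX}g)$ depends only on $\operatorname{Re}w$. So $\phi(z,\cdot)$ is convex along the curves $e^{tX}g$. In particular its critical points are global minima, and $\phi(z,e^X)$ is bounded below by an affine function of $X$.

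Replace $\phi$ by $\phi+\varepsilon\mathcal E$. This is harmless, since the new infima decrease to $u$ as $\varepsilon\downarrow0$. Now the infimum is attained, and the second derivatives along the above curves are positive.

Fix a point of $D$, say $0$. After a right translation, $\phi(0,\cdot)$ is minimal at $e$. Put $f(z,X)=\phi(z,e^X)$ for $X\in i\mathfrak u$. Then $0$ is a nondegenerate critical point of $f(0,\cdot)$. By the implicit function theorem it extends to a smooth family $X(z)$ of critical points of $f(z,\cdot)$. Hence $u(z)=f(z,X(z))$ is smooth near $0$.

Let $\ell:\mathbb C^d\to i\mathfrak u$ be the differential of $X(z)$ at $0$. The map $L(z)=\ell(z)-i\ell(iz)$ is complex linear, and its component in $i\mathfrak u$ is $\ell(z)$. The polar decomposition therefore gives $e^{L(z)}\in Ue^{X(z)+O(|z|^2)}$. As $X(z)$ is critical,
$$
\phi(z,e^{L(z)})=u(z)+O(|z|^4).
$$
The left side is psh, so the Levi form of $u$ at $0$ is nonnegative. $\square$

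### 2.2. The Kempf–Ness function

Define a smooth function on $M\times U_{\mathbb C}$ by
$$
\Psi(m,ke^X)=-\int_0^1(\Phi(e^{tX}m),X)\,dt,\qquad k\in U,\ X\in i\mathfrak u .
$$
Our convention is $d^cf=-df\circ J$.

**Lemma 2.3.**

1. *$\frac d{dt}\big|_0\Psi(m,e^{tX}g)=-(\Phi(gm),X)$ for $X\in i\mathfrak u$.*
2. *If $\Omega=dd^c\varphi$ on an open set $D$, then $\varphi(m)+\Psi(m,g)$ is psh on $D\times U_{\mathbb C}$.*
3. *If $\Phi(m)=0$, then $\inf_g\Psi(m,g)=0$.*
4. *If $\inf_g\Psi(m,g)>-\infty$, then $\inf_g|\Phi(gm)|=0$.*

*Proof.* For $X\in\mathfrak u_{\mathbb C}$, let $\hat X$ be the vector field that generates $g\mapsto e^{tX}g$.

1\. Fix $m$. Define a 1-form $\theta$ on $U_{\mathbb C}$ by $\theta(\hat X)=-(\Phi(gm),X)$ for $X\in i\mathfrak u$, and $\theta(\hat Y)=0$ for $Y\in\mathfrak u$. By equivariance it descends to $U\backslash U_{\mathbb C}\simeq i\mathfrak u$. For $X,X'\in i\mathfrak u$ we have $[X,X']\in\mathfrak u$, and by (1) the derivative $\hat X\theta(\hat X')=(X\cdot gm,X'\cdot gm)$ is symmetric in $X,X'$. So $\theta$ is closed, and has a $U$-invariant primitive vanishing at $e$. Integrating along $e^{tX}$ shows that this primitive is $\Psi(m,\cdot)$.

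2\. Let $\pi(m,g)=gm$ and $Y\in\mathfrak u$. Cartan's formula, point 1 and (1) give in turn
$$
\iota_{\hat Y}dd^c\Psi=d\big(d\Psi(J\hat Y)\big)=-\pi^*d(\Phi,iY)=\iota_{\hat Y}\pi^*\Omega .
$$
So the closed form $\pi^*\Omega-dd^c\Psi$ is annihilated by the fields $\hat Y$. Being of type $(1,1)$, it is also annihilated by the fields $J\hat Y$. It is therefore pulled back from the factor $M$, and restriction to $M\times\{e\}$ shows that it is the pullback of $\Omega$. Thus $dd^c(\varphi+\Psi)=\pi^*\Omega\ge0$.

3\. By (1) the integrand is nonincreasing in $t$, and it vanishes at $t=0$. So $\Psi(m,\cdot)\ge0=\Psi(m,e)$.

4\. The function $\Psi(m,\cdot)+\varepsilon\log\mathcal E$ attains its minimum at some $g$. Point 1 gives $|\Phi(gm)|\le\kappa\varepsilon$. $\square$

### 2.3. Proof of Theorem 2.1

Let $\Psi'$ be the Kempf–Ness function of $M\times U(-\xi)$, and set
$$
v(m)=\inf_g\Psi'\big((m,-\xi),g\big).
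$$
By Lemmas 2.2 and 2.3, $\varphi+v$ is psh for every local potential $\varphi$ of $\Omega$, and $v=0$ on $\Phi^{-1}(\xi)$.

Suppose $v(m)>-\infty$. Since $U_{\mathbb C}=UB$ and $B$ fixes the point $-\xi$, Lemma 2.3(4) gives $b_j\in B$ with $\Phi(b_jm)\to\xi$. By properness, $(b_jm)$ accumulates at a point of $\Phi^{-1}(\xi)$. So some $b_jm$ lies in $W$, and hence so does $m$. Thus $v=-\infty$ outside $W$.

Let $W_0$ be a component of $W$ that meets $\Phi^{-1}(\xi)$. Put $v_0=v$ on $W_0$ and $v_0=-\infty$ elsewhere. The boundary of $W_0$ misses $W$, so $v=-\infty$ there, and $v_0$ is upper semicontinuous. The mean value inequality for $\varphi+v_0$ holds on small circles centred in $W_0$, and trivially at all other centres. So $\varphi+v_0$ is psh.

It follows that the interior of $\{v_0=-\infty\}$ is closed in $M$. It is not all of $M$, so it is empty. Hence $W_0$ is dense, which forces $W=W_0$. $\square$

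## 3. The inequality attached to a pair

Let $\zeta$, $C$ and $c$ be as at the start of §1.2. For $\xi\in\mathfrak h_+$ and $n\in N_\zeta$, put
$$
h_\xi(n)=(\xi,\ \zeta-n\star\zeta).
$$

**Lemma 3.1.** *For all $(n,y)\in N_\zeta\times C^-$,*
$$
0\le h_\xi(n)\le(\xi,\zeta)-c+|\zeta|\,|\Phi(ny)-\xi|. \tag{3}
$$
*If $\operatorname{ad}\xi$ has only positive eigenvalues on $\mathfrak n^{\zeta>0}$, then $h_\xi(n_j)\to0$ implies $n_j\to e$.*

*Proof.* Write $n=kp$ with $k\in U$ and $p\in P(\zeta)$. Then $n\star\zeta=k\zeta$ and $py\in C^-$, so
$$
(\Phi(ny),n\star\zeta)=(\Phi(py),\zeta)\ge c .
$$
The upper bound in (3) follows by Cauchy–Schwarz.

Assume now the positivity of $\operatorname{ad}\xi$, and let $n\ne e$. The elements $n_t=e^{t\xi}ne^{-t\xi}$ tend to $e$ as $t\to-\infty$. By Example 1.1, $n_t\star\zeta=e^{t\xi}\star(n\star\zeta)$ is a descending gradient line of $(\xi,\cdot)$ on $U\zeta$, issuing from $\zeta$. It is not constant, since $N_\zeta\cap P(\zeta)=\{e\}$. So $h_\xi(n_t)$ increases strictly from the limit $0$, and $h_\xi(n)>0$.

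Fix a norm on $\mathfrak n^{\zeta>0}$ and $\varepsilon>0$. If $\|\log n\|\ge\varepsilon$, then $\|\log n_t\|=\varepsilon$ for some $t\le0$. Hence $h_\xi(n)$ is at least the minimum of $h_\xi$ on this compact sphere, which is positive. This proves the last assertion.

In particular $h_\xi\ge0$ for $\xi$ interior to $\mathfrak h_+$, and by continuity for all $\xi\in\mathfrak h_+$. $\square$

**Proposition 3.2.** *If the image of $q$ has nonempty interior, then $(\xi,\zeta)\ge c$ for all $\xi\in\Delta(M)$. This applies in particular when some $\rho_x$, $x\in C$, is surjective.*

*Proof.* Suppose $(\xi,\zeta)<c$. By (3), the closure of the image $\mathbb PC^-$ misses $\Phi^{-1}(\xi)$. The complement of this closure is open and $B$-stable, hence dense by Theorem 2.1. So the image has empty interior. If $\rho_x$ is surjective, $q$ is a submersion at $(e,x)$, which gives the second assertion. $\square$

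## 4. Construction of real Ressayre pairs

### 4.1. Nearest points

**Lemma 4.1.** *Let $Y$ be $M$ or $Z$, and let $a$ be interior to $\mathfrak a_+$. Suppose that $\eta\in\mathfrak a$ is a point of $\Delta(Y)$ nearest to $a$, and put $\zeta=\eta-a$. Then every $x\in Y\cap\Phi^{-1}(\eta)$ lies in $M^\zeta$, and $\rho_x$ is surjective.*

*Proof.* Let $S=U_{\mathbb C}$ if $Y=M$, and $S=G$ if $Y=Z$. By the Iwasawa decomposition, $S\star(-a)$ is $U(-a)$ or $K(-a)$ respectively. Consider the $S$-stable submanifold $Y'=Y\times S\star(-a)$ of $M\times U(-a)$. On $Y'$, the map $\Phi'$ takes values in $\mathfrak s\cap i\mathfrak u$. By (2), $|\Phi'|$ attains its minimum on $Y'$ at $x'=(x,-a)$, where $\Phi'(x')=\zeta$. Write
$$
\tfrac12|\Phi'|^2=(\Phi',\zeta)+\tfrac12|\Phi'-\zeta|^2-\tfrac12|\zeta|^2 .
$$
By (1), the first-order condition gives $\zeta\cdot x'=0$. Let $\mathcal L$ be the linearized action of $\zeta$ on $E=T_{x'}Y'$. It is symmetric, being minus the Hessian of $(\Phi',\zeta)$. The second-order condition reads
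$$
(\mathcal Lv,v)\le|d\Phi'(v)|^2,\qquad v\in E. \tag{4}
$$

The map $\mathfrak s\to E$, $X\mapsto X\cdot x'$, intertwines $\operatorname{ad}\zeta$ and $\mathcal L$. So a vector $v\in E^{\zeta>0}$ orthogonal to $\mathfrak s^{\zeta>0}\cdot x'$ is orthogonal to all of $\mathfrak s\cdot x'$. Then $d\Phi'(v)=0$ by (1), and $v=0$ by (4). Hence $E^{\zeta>0}=\mathfrak s^{\zeta>0}\cdot x'$.

Given $w\in(T_xY)^{\zeta>0}$, write $(w,0)=X\cdot x'$ with $X\in\mathfrak s^{\zeta>0}$. Then $X$ fixes the point $-a$, so $X\in(\operatorname{Lie}\mathbb P)^{\zeta>0}=\mathfrak n^{\zeta>0}$ and $w=\rho_x(X)$. In both cases these vectors $w$ span $(T_xM)^{\zeta>0}$ over $\mathbb C$. $\square$

**Proposition 4.2.** *The set $\Delta(Z)$ is convex, and*
$$
\Delta(Z)=\Delta(M^\tau)=\Delta(M)\cap\mathfrak a_+ .
$$
*Every $a\in\mathfrak a_+$ is at the same distance from $\Delta(Z)$ as from $\Delta(M)$.*

*Proof.* Let $\Gamma$ be the convex hull of $\Delta(M)$. Take $a$ interior to $\mathfrak a_+$, a point $\eta$ of $\Delta(Z)$ nearest to $a$, and $\zeta=\eta-a$. Lemma 4.1 with $Y=Z$ and Proposition 3.2 give $(\xi-\eta,\zeta)\ge0$ for all $\xi\in\Gamma$. Hence $|\xi-a|\ge|\eta-a|$ on $\Gamma$, and
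$$
\operatorname{dist}(a,\Gamma)=\operatorname{dist}(a,\Delta(Z)).
$$
By continuity this holds for all $a\in\mathfrak a_+$. As $\Delta(Z)$ is closed, $\Gamma\cap\mathfrak a_+=\Delta(Z)$. All the assertions now follow from $\Delta(Z)\subset\Delta(M^\tau)\subset\Delta(M)\subset\Gamma$. $\square$

### 4.2. From normal vectors to pairs

From now on we write $\Delta=\Delta(Z)$. Its cone of inward normals at $\eta\in\Delta$ is
$$
\mathcal N_\eta=\{\nu\in\mathfrak a:\ (\xi-\eta,\nu)\ge0\ \text{ for all }\xi\in\Delta\}.
$$

**Theorem 4.3.** *Let $\eta\in\Delta$ and $0\ne\zeta\in\mathcal N_\eta$. Assume that $\alpha(\zeta)<0$ for every $\alpha\in\Sigma^+$ with $\alpha(\eta)=0$. Then $\Phi^{-1}(\eta)$ lies in a single component $C$ of $M^\zeta$, and $(\zeta,C)$ is both a real Ressayre pair and an infinitesimal real Ressayre pair.*

*Proof.* Multiplying $\zeta$ by a small positive number, we may assume that $a=\eta-\zeta$ is interior to $\mathfrak a_+$. Then $\eta$ is nearest to $a$ in $\Delta$, hence in $\Delta(M)$ by Proposition 4.2. By Lemma 4.1 with $Y=M$, the fibre $F=\Phi^{-1}(\eta)$ lies in $M^\zeta$, and $\rho_x$ is surjective for $x\in F$.

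Let $C$ be the union of the components of $M^\zeta$ that meet $F$. It is $\tau$-stable, because $F$ is, and $c=(\eta,\zeta)$. The operator $\operatorname{ad}\eta=\operatorname{ad}a+\operatorname{ad}\zeta$ has positive eigenvalues on $\mathfrak n^{\zeta>0}$. So Lemma 3.1 with $\xi=\eta$ shows that, for sequences in $N_\zeta\times C^-$,
$$
n_jy_j\to x\in F\quad\Longrightarrow\quad(n_j,y_j)\to(e,x). \tag{5}
$$

Let $x\in F$ and $X\in\ker\rho_x$. Applying (5) to the constant sequence $(e^X,x)$ gives $X=0$. So $\rho_x$ is bijective, and $q$ maps a neighbourhood $O$ of $(e,x)$ diffeomorphically onto a neighbourhood of $x$. By (5) again, $q^{-1}(O')\subset O$ for every sufficiently small open neighbourhood $O'$ of $x$.

Let $\mathcal V$ be the union of all open sets $O'\subset M$ for which $q:q^{-1}(O')\to O'$ is a diffeomorphism. We have just shown that $F\subset\mathcal V$. The map $q$ is $\mathbb P$-equivariant, and it intertwines $[p,y]\mapsto[\sigma(p),\tau(y)]$ with $\tau$. So $\mathcal V$ is stable under $\mathbb P$ and $\tau$. The set $\mathcal U=\mathcal V\cap C^-$ is open in $C^-$, contains $F$, and is stable under $\mathbb P\cap P(\zeta)$ and $\tau$. By construction, $q$ restricts to a diffeomorphism
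$$
\mathbb P\times_{\mathbb P\cap P(\zeta)}\mathcal U\simeq N_\zeta\times\mathcal U\ \longrightarrow\ \mathcal V .
$$

By Theorem 2.1, $\mathcal V$ is connected and dense. So $\mathcal U$ is connected. Since it meets every component of $C^-$, both $C^-$ and $C$ are connected. The Jacobian of the holomorphic map $q$ is then nonzero on a dense subset of $N_\zeta\times C^-$. Hence the preimage of the dense set $\mathcal V$ is dense, that is, $\mathcal U$ is dense in $C^-$.

Finally $F\cap Z\ne\emptyset$, and $\rho_x^{\mathbb R}$ is bijective at each of its points. Both parts of Definition 1.2 are satisfied. $\square$

## 5. Stabilizers

Let $\Pi$ be the affine hull of $\Delta$, and let $\Pi^\perp\subset\mathfrak a$ be the orthogonal of its direction. Let $\Sigma_0^+$ be the set of roots in $\Sigma^+$ that vanish on $\Delta$. Let $\Delta^\circ$ be the set of points of $\Delta$ at which no other positive root vanishes. It is open in $\Delta$ and contains the relative interior of $\Delta$. Put
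$$
\delta=\sum_{\alpha\in\Sigma_0^+}\alpha\ \in\Pi^\perp,\qquad
\mathfrak q=\mathfrak p\cap\sum_{\alpha\in\Sigma_0^+}(\mathfrak g_\alpha+\mathfrak g_{-\alpha}).
$$
The sum of the positive roots of a root system is strictly dominant, so $\alpha(\delta)>0$ for $\alpha\in\Sigma_0^+$. Set $Z^\circ=Z\cap\Phi^{-1}(\Delta^\circ)$.

**Lemma 5.1.** *Let $x\in Z^\circ$ and $\eta=\Phi(x)$. Then $\Pi^\perp\subset\mathcal N_\eta\subset\mathfrak a_x$ and $\mathfrak p_x=\mathfrak a_x\oplus\mathfrak q$. Moreover,*
$$
\dim_{\mathfrak p}Z\ge\dim\Pi^\perp+\dim\mathfrak q .
$$

*Proof.* Clearly $\Pi^\perp\subset\mathcal N_\eta$. Let $\nu\in\mathcal N_\eta$. For all large $t$, the vector $\nu-t\delta$ is zero or satisfies the hypotheses of Theorem 4.3, so it fixes every point of $\Phi^{-1}(\eta)$. Taking two values of $t$, we see that $\nu$ and $\delta$ do too.

The fibre is stable under the centralizer $K_\eta$. So $K_\eta\delta\subset\mathfrak p_x$, and differentiating gives $\mathfrak q=[\mathfrak k_\eta,\delta]\subset\mathfrak p_x$. On the other hand, if $X\in\mathfrak p_x$, then $iX\in\mathfrak u$ fixes $x$ and so commutes with $\eta$. The centralizer of $\eta$ in $\mathfrak p$ is $\mathfrak a\oplus\mathfrak q$. Hence $\mathfrak p_x=\mathfrak a_x\oplus\mathfrak q$.

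Thus $\dim\mathfrak p_z\ge\dim\Pi^\perp+\dim\mathfrak q$ on $KZ^\circ$. This set is nonempty, and it is open in $Z$ because the quotient map $\mathfrak p\to\mathfrak a_+$ is continuous. The linear map $\mathfrak p\to T_zZ$ depends analytically on $z$, and $Z$ is connected. Its rank is therefore maximal on a dense set, which meets $KZ^\circ$. $\square$

For $x\in Z^\circ$, the space $i\mathfrak a_x$ is the Lie algebra of the closed subgroup $\{t\in T:\sigma(t)=t^{-1},\ tx=x\}$. So $\mathfrak a_x$ is spanned by rational vectors. The affine subspace
$$
A_x=\Phi(x)+\mathfrak a_x^\perp\ \subset\mathfrak a
$$
lies in $\Pi$ by Lemma 5.1. It is a finite intersection of hyperplanes $(\cdot,\zeta)=(\Phi(C),\zeta)$, with $\zeta$ rational and $C$ a component of $M^\zeta$. Hence *there are only countably many distinct $A_x$.*

**Lemma 5.2.** *Let $\xi\in\mathfrak a_+\setminus\Delta$. There exist $x\in Z^\circ$ and $\nu\in\mathcal N_\eta$, where $\eta=\Phi(x)$, such that*
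$$
(\xi-\eta,\nu)<0\qquad\text{and}\qquad\mathfrak a_x=\Pi^\perp+\mathbb R\nu .
$$

*Proof.* Countably many proper affine subspaces of $\Pi$ cannot cover the relative interior of $\Delta$.

*First case: $\xi\notin\Pi$.* Choose $\eta$ in the relative interior, outside every $A_z\ne\Pi$, and take $x\in Z$ above $\eta$. Then $A_x=\Pi$, that is, $\mathfrak a_x=\Pi^\perp$. Take for $\nu$ the projection of $\eta-\xi$ on $\Pi^\perp$.

*Second case: $\xi\in\Pi$.* Choose $\eta_0$ in the relative interior, outside the affine hull of $A_z\cup\{\xi\}$ whenever that hull is not $\Pi$. Let $\eta$ be the last point of the segment $[\eta_0,\xi]$ that lies in $\Delta$. It differs from both endpoints. It belongs to $\Delta^\circ$, because $\eta_0\in\Delta^\circ$ and $\xi\in\mathfrak a_+$.

As $\eta$ is on the relative boundary of $\Delta$, there is a nonzero $\nu\in\mathcal N_\eta$ parallel to $\Pi$. We have $(\eta_0-\eta,\nu)>0$, hence $(\xi-\eta,\nu)<0$. Take $x\in Z$ above $\eta$. By Lemma 5.1, $\mathfrak a_x\supset\Pi^\perp\oplus\mathbb R\nu$. The affine hull of $A_x\cup\{\xi\}$ contains $\eta_0$, so it equals $\Pi$. Thus $A_x$ has codimension at most one in $\Pi$, and the inclusion is an equality. $\square$

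## 6. Proof of Theorem 1.3

By Proposition 4.2, conditions 1 and 2 and the condition $\xi\in\Delta(M)$ all mean $\xi\in\Delta$. Define two subsets of $\mathfrak a_+$ by the inequalities $(\xi,\zeta)\ge(\Phi(C),\zeta)$:

- $\Delta_{\rm all}$, using every pair of either kind, regular or not;
- $\Delta_{\rm reg}$, using only the regular pairs that are of both kinds.

The sets described by conditions 3 and 4, with or without regularity, lie between $\Delta_{\rm all}$ and $\Delta_{\rm reg}$. Two inclusions therefore suffice.

### Step 1: $\Delta\subset\Delta_{\rm all}$

For a pair of either kind, the image of $q$ has nonempty interior. So Proposition 3.2 applies.

### Step 2: $\Delta_{\rm reg}\subset\Delta$

Let $\xi\in\mathfrak a_+\setminus\Delta$, and take $x,\eta,\nu$ from Lemma 5.2. Consider the vectors
$$
\zeta\in\Pi^\perp+\mathbb R_{>0}\,\nu\quad\text{such that}\quad(\xi-\eta,\zeta)<0\ \text{ and }\ \alpha(\zeta)<0\ \text{ for all }\alpha\in\Sigma_0^+ .
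$$
They are nonzero, lie in $\mathcal N_\eta$, and form an open subset of $\mathfrak a_x$. This subset contains $\nu-t\delta$ for large $t$, because $(\xi-\eta,\delta)=(\xi,\delta)\ge0$. So it contains a rational vector $\zeta$.

Theorem 4.3 gives a pair $(\zeta,C)$ of both kinds, with $x\in C$. It is regular, since Lemma 5.1 yields
$$
\dim_{\mathfrak p}Z\le\dim_{\mathfrak p}(C\cap Z)\le\dim\mathfrak p_x\le\dim\Pi^\perp+1+\dim\mathfrak q\le\dim_{\mathfrak p}Z+1 .
$$
Finally $(\xi,\zeta)<(\eta,\zeta)=(\Phi(C),\zeta)$, so $\xi\notin\Delta_{\rm reg}$. This proves Theorem 1.3. $\square$

## Appendix

We check the standard description of $C^-$ used in §1.2. Let $x$ lie in a component $C_j$ of $C$. Apply Bochner's linearization to the compact torus $\overline{\exp(i\mathbb R\zeta)}$. It gives holomorphic coordinates $(v_-,v_0,v_+)$ centred at $x$, on a product of balls, in which the vector field of $\zeta$ is linear and diagonal. The three blocks correspond to the signs of the eigenvalues.

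The points with $v_+=0$ flow to $C_j$. On a small sphere $\{v_-=0,\ v_0=0,\ |v_+|=\varepsilon\}$ we have $(\Phi,\zeta)<c$ by (1), since its points issue from $x$. A point close enough to $x$ with $v_+\ne0$ flows past this sphere closely enough to reach $\{(\Phi,\zeta)<c\}$. So it is not in $C^-$.

Hence $C^-=C_j^-=\{v_+=0\}$ near $x$. The flow transports this description to every point of $C^-$. So $C^-$ is a complex submanifold with the stated tangent spaces, and each $C_j^-$ is open in it. Each $C_j^-$ is connected, because its points flow to $C_j$.
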